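\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[The centralizer of an undirected closed curve]{The centralizer of an undirected closed curve on a surface}
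\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The center of the Thurston--Wolpert--Goldman Lie algebra of undirected curves on a surface was determined by Chas and Kabiraj. We determine the centralizer of every single curve. For any closed curve $x$ on an oriented hyperbolic surface, simple or not and primitive or not, a linear combination of curves commutes with $x$ if and only if it is a combination of $x$ and of curves disjoint from $x$. The corresponding statement holds in the universal enveloping algebra, in the symmetric algebra and in its field of fractions.

These results follow from an exact formula for the largest intersection number of $x$ with a term of the bracket. We also show that the description of the centralizer fails when $x$ is replaced by a sum of two simple curves.

The proofs use the way in which the lifts of $x$ cross one another in the hyperbolic plane, and two classical results on equations in free groups.
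\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Thurston--Wolpert--Goldman Lie algebra}

Let $\Sigma$ be an oriented surface with a complete hyperbolic metric, of finite or infinite type. A surface with boundary is replaced by its interior. Let $\K$ be a field of characteristic zero, and let $\pi$ be the set of free homotopy classes of directed closed curves on $\Sigma$. Goldman \cite{Go} made the vector space $\K\pi$ a Lie algebra: the bracket of two transverse curves is the signed sum of their loop products at the points where they cross.

Write $\bar x$ for the curve $x$ with its direction reversed, and put $\wt x=x+\bar x$. The elements $\wt x$ span a Lie subalgebra $\K\wt\pi$, which has a basis indexed by the undirected curves. Following Chas and Kabiraj \cite{CK}, we call it the \emph{Thurston--Wolpert--Goldman (TWG) Lie algebra}. In this basis each crossing of two curves contributes the difference of its two smoothings to their bracket.

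The geometric intersection number $i(x,y)$ is the least number of crossings between transverse representatives of $x$ and $y$. We call $x$ and $y$ \emph{disjoint} if $i(x,y)=0$. Note that $i(x,x)>0$ unless $x$ is a power of a simple curve. The \emph{terms} of $v\in\K\pi$ are the classes that have a non-zero coefficient in $v$. We put
\[
i(x,v)=\max\{i(x,y): y\text{ is a term of }v\},\qquad i(x,0)=0 .
\]

\subsection{Main results and road map for the proofs}

\subsubsection{The centralizer of a curve}
The Center Theorem of \cite{CK} says that an element of $\K\wt\pi$ which commutes with \emph{every} curve is a combination of trivial and peripheral curves. Its proof tests the element against many powers of each simple curve. Wakuda \cite{W1} extended the theorem to elements of $\K\pi$ which commute with all of $\K\wt\pi$. Our main result says what it means to commute with \emph{one} curve, on which no hypothesis is made.

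\begin{namedtheorem}[Centralizer]
Let $x$ be any closed curve on $\Sigma$. An element $v\in\K\pi$ satisfies $[\wt x,v]=0$ if and only if it is a linear combination of $\wt x$ and of curves disjoint from $x$. In particular, the centralizer of $\wt x$ in the TWG Lie algebra is spanned by $\wt x$ and the classes $\wt y$ with $i(x,y)=0$.

Moreover, if $[\wt x,v]\neq0$, then the iterated brackets of $v$ with $\wt x$ span an infinite-dimensional space.
\end{namedtheorem}

The Center Theorem follows by letting $x$ vary. This includes the pair of pants, which the arguments of \cite{CK,W1} do not cover. If $x$ \emph{fills} $\Sigma$, in the sense that only trivial and peripheral curves are disjoint from it, then the centralizer of $\wt x$ is $\K\wt x$ plus the center. So an element which commutes with two distinct filling curves is already central. The special case in which $v$ is a single undirected curve is the disjointness conjecture of \cite{CK}.

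Since the bracket has integer structure constants, the description of the centralizer passes, by flatness, to every commutative ring without $\Z$-torsion. It fails in characteristic $p$, where all $p$-th powers of curves are central. It also fails for a directed curve in place of $\wt x$, by examples of Chas \cite[Example 9.1]{Ch}.

\subsubsection{The bracket of a curve with a linear combination}
The Centralizer Theorem comes from a quantitative statement. The hypothesis that $x$ is not a term of $v$ can always be arranged by subtracting a multiple of $\wt x$, which does not change the bracket.

\begin{namedtheorem}[Leading Intersection]
Let $x$ be a closed curve and let $v\in\K\pi$. If $x$ is not a term of $v$ and $i(x,v)>0$, then $[\wt x,v]\ne0$ and
\[
i\bigl(x,[\wt x,v]\bigr)=i(x,v)+i(x,x).
\]
\end{namedtheorem}

Here is the idea of the proof. The terms of $[\wt x,\,y\,]$ which meet $x$ most often come from the lifts of $x$ that cross the axis of $y$ at an extreme slant, to the left or to the right. The extreme lifts of each kind are pairwise disjoint. Hence each of the two halves of the bracket behaves like the bracket with a simple curve, and acts as multiplication by a polynomial. The difficulty is that the two halves may cancel each other, as they do in $[\wt x,\wt x]$. We attach to $y$ a count which one half can keep constant and the other half must increase. It shows that a complete cancellation involves a power of $x$. A divisibility argument then shows that this power is $x$ or $\bar x$. Two special configurations of lifts would defeat the argument, and we prove that they do not occur.

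\subsubsection{The universal enveloping algebra and the symmetric algebra}
Let $\g$ be either $\K\wt\pi$ or $\K\pi$. The adjoint action of $\wt x$ extends to a derivation of the universal enveloping algebra $\U(\g)$, of the symmetric algebra $\s(\g)$, and of the field of fractions of $\s(\g)$. The next result strengthens the Poisson Center Theorem of \cite{CK} in the same way.

\begin{namedtheorem}[Poisson Centralizer]
For every closed curve $x$, the elements annihilated by $\wt x$ in $\U(\g)$, and in $\s(\g)$, form the unital subalgebra generated by $\wt x$ and by the curves of $\g$ disjoint from $x$. In the field of fractions of $\s(\g)$, they form the subfield generated over $\K$ by the same elements.
\end{namedtheorem}

\subsubsection{Linear combinations in place of $x$}
Our method also applies to combinations with a dominant term (Corollary~\ref{cor:dominant}). It cannot extend to all combinations: the sum of two simple curves which cross once has an unexpectedly large centralizer (Example~\ref{ex:two}). We do not determine the centralizers of arbitrary elements.

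\subsection{Other results relating the bracket to disjointness}

The center of $\K\pi$ was computed by Etingof \cite{Et} for closed surfaces, by Kawazumi and Kuno \cite{KK} for a surface of infinite genus, by Kabiraj \cite{Ka} for surfaces with boundary other than the pair of pants, and by Wakuda \cite{W2} for the pair of pants.

For two single curves, one of them simple, Goldman \cite{Go} proved that the bracket vanishes only if they are disjoint, and Chas \cite{Ch} proved that it counts their intersections. Chas and Gadgil \cite{CG} dispensed with simplicity by passing to large powers. The result closest to ours is due to Wakuda \cite{W2}: for directed curves $x,y$ and $k\geq2$, one has $[x^k,y]=0$ only if $i(x,y)=0$ or $y=x^k$. It concerns a proper power and a single curve $y$, while we allow primitive curves and arbitrary linear combinations. The fact that $[x,\bar x]\neq0$ for a primitive non-simple curve \cite{APPR,CK2} is the case $v=\bar x$ of our theorem.

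The relation $\lessdot$ used below records empty rectangles in the space of geodesics. This idea is borrowed from the Agol--Gu\'eritaud construction of veering triangulations \cite{Gu,LMT}, although we use no result from that theory. Our twists are discrete versions of Thurston's earthquakes.

\subsection{Organization of the paper}
Section~\ref{sec:chains} isolates the leading part of the bracket and settles the case of simple curves. Section~\ref{sec:posts} introduces the count mentioned above, and Section~\ref{sec:forbidden} excludes the two special configurations. The Leading Intersection Theorem and the Centralizer Theorem are proved in Section~\ref{sec:proof}, and the Poisson Centralizer Theorem in Section~\ref{sec:uea}. Section~\ref{sec:examples} discusses linear combinations.

\section{Lines, chains and twists. The case of simple curves}\label{sec:chains}

Write $\Sigma=\H/\Gamma$, with $\Gamma\subset PSL_2(\mathbb R)$ discrete and torsion-free. We identify $\pi$ with the set of conjugacy classes $|y|$ of $\Gamma$. Trivial and parabolic classes are disjoint from all curves, so we may assume that
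\[
x=x_0^{\,r},\qquad x_0\text{ primitive and hyperbolic},\quad r\geq1 .
\]
A \emph{line} is a conjugate of $x_0$ or of $x_0^{-1}$. We identify a line with its directed axis, and write $\bar a=a^{-1}$ and $\gamma\cdot a=\gamma a\gamma^{-1}$. Juxtaposition always denotes the product in $\Gamma$. A \emph{power of a line} means a positive power.

We use the following standard facts. The lines form a locally finite family. An axis which shares an endpoint with a line shares both endpoints with it. The stabilizer of a line $a$ is $\la a\ra$, and no element of $\Gamma$ takes $a$ to $\bar a$.

\subsection{Neighbors}

For directed geodesics $A$ and $B$, write $A<B$ if $B$ crosses $A$ from right to left. In this notation a hyperbolic element stands for its directed axis. The conditions $A<B$, $B<\bar A$ and $\bar A<\bar B$ are equivalent.

The relation is not transitive. When $A<B$, we say that $E$ is \emph{between} $A$ and $B$ if $A<E<B$. This means that each endpoint of $E$ lies in the counterclockwise arc from the corresponding endpoint of $A$ to that of $B$. In that case anything between $A$ and $E$, or between $E$ and $B$, is between $A$ and $B$. Only finitely many lines are between $A$ and $B$.

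Write $A\lessdot B$ if $A<B$ and no line is between them. A line $a$ is a \emph{left neighbor} of $y$ if $y\lessdot a$, and a line $b$ is a \emph{right neighbor} of $y$ if $b\lessdot y$.

Draw a line $a$ pointing up. It divides $\partial\H$ into a \emph{back arc} on its left and a \emph{front arc} on its right. The \emph{coordinate at $a$} of a point of either arc is the position of its orthogonal projection to $a$, scaled so that $a$ acts by adding $1$. A geodesic $A<a$ runs from a point $s(A)$ of the back arc to a point $t(A)$ of the front arc. For $A,B<a$ we have
\[
A<B\iff s(B)<s(A)\ \text{ and }\ t(B)>t(A).
\]
We say that $B$ is \emph{above} $A$, and $A$ is \emph{below} $B$, if $s(B)>s(A)$ and $t(B)>t(A)$. If $A<a$ and $A<a'$ for disjoint lines $a,a'$, then their back arcs are nested, as are their front arcs, and the orders on them agree. We shall use this to compare endpoints without naming the line.

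Two symmetries will save repetitions. The \emph{mirror} reverses the orientation of $\Sigma$, and exchanges left and right neighbors. The \emph{half-turn} reverses the directions of all geodesics. It preserves $<$, and exchanges back with front and above with below.

\subsection{Twists}

For hyperbolic $y$, let $d(y)$ be the number of $\la y\ra$-orbits of lines $a$ with $y<a$. For other $y$ put $d(y)=0$. Let $L=d(x_0)$. Then $i(x,y)=r\,d(y)$ and $i(x,x)=r^2L$, and $L=0$ exactly when $x_0$ is simple. Evaluating Goldman's bracket on geodesics (see \cite{CG}) gives, for hyperbolic $y$,
\begin{equation}\label{eq:bracket}
\frac1r\bigl[\,|y|,\wt x\,\bigr]=\sum_{y<a}|a^ry|-\sum_{b<y}|b^ry| ,
\end{equation}
where both sums run over $\la y\ra$-orbits of lines.

\begin{lemma}\label{lem:degree}
Let $a$ be a line with $y<a$, let $k\geq1$, and put $z=a^ky$ and $a'=y^{-1}\cdot a$. Then $z$ is hyperbolic and $z\cdot a'=a$. Let $y$ run from $\xi$ to $\eta$, and $z$ from $\xi'$ to $\eta'$. Then $\xi'$ lies in the back arc of $a'$, $\eta'$ lies in the front arc of $a$, and in the coordinates at $a$
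\[
\xi'<\xi,\qquad \eta'>\eta+k .
\]
Moreover $d(z)\leq d(y)+kL$, with equality if and only if $y\lessdot a$.
\end{lemma}

\begin{proof}
The element $z$ maps the closed front arc of $a'$ onto that of $a$, which lies in its interior. So $z$ is hyperbolic, with $\xi'$ and $\eta'$ in the stated arcs. On the front arc of $a$, the map $y$ preserves the order and moves points toward $\eta$. Hence $\eta'>\eta$ and $\eta'=y(\eta')+k>\eta+k$. The same argument for $z^{-1}=(a')^{-k}y^{-1}$ gives $\xi'<\xi$.

The strip $S$ between $a'$ and $a$ is a fundamental domain for both $\la y\ra$ and $\la z\ra$. Let $s_-<s_+$ be the coordinates at $a$ of the endpoints of $a'$, and let $N$ be the number of undirected lines separating $a'$ from $a$. Take a line which crosses $y$ and is not in the orbit of $a$. Translate it so that $S$ is the first of the strips $y^jS$ to carry one of its endpoints. It then either separates $a'$ from $a$ or crosses $a$. Counting the lines $e<a$ by their coordinates $(s,t)$, we get
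\[
d(y)=1+N+\#\{s>s_+,\ t<\eta\}+\#\{s<s_-,\ t>\eta\}.
\]
The same formula holds for $z$, with $\eta'$ in place of $\eta$. A line with $t=\eta$ or $t=\eta'$ is the axis of $y$ or of $z$, and has $s_-<s<s_+$. Therefore
\[
d(z)-d(y)=\#\{s>s_+,\ \eta<t<\eta'\}-\#\{s<s_-,\ \eta<t<\eta'\}.
\]
The remaining lines with $\eta<t<\eta'$ are those which cross $a'$, and $y$ maps them bijectively onto the lines with $\eta<t<\eta'-k$. Exactly $kL$ lines have $\eta'-k\le t<\eta'$, so the two counts above add up to $kL$. Thus
\[
d(z)-d(y)=kL-2\,\#\{s<s_-,\ \eta<t<\eta'\}.
\]
If $y\lessdot a$, the last set is empty. Otherwise some line has $s<\xi$ and $t>\eta$. After applying a non-negative power of $y$, it has $s<s_-$ and $t>\eta$. After applying a non-positive power of $a$, it also has $t\leq\eta+1$. So the last set is not empty.
\end{proof}

Let $d(y)>0$. The left neighbors of $y$ are pairwise disjoint, because if two of them crossed, one would be between $y$ and the other. Every line $e$ with $y<e$ is a left neighbor or crosses one. Number the left neighbors in their order along $y$ as $(a_i)_{i\in\Z}$, so that $y\cdot a_i=a_{i+M}$ for some $M\geq1$. We call this sequence the \emph{chain} of $y$, and a pair $(a_i,a_{i+1})$ a \emph{link}. No line separates the two lines of a link, since it would cross $y$ without crossing any $a_i$.

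We call $a_i^ky$, for $k\geq 1$, a \emph{left twist} of $y$. A \emph{right twist} is an element $b^ky$ with $b\lessdot y$. In the next lemma the choice of the index $M$ is only a normalization.

\begin{lemma}\label{lem:chain}
The chain of $z=a_M^ky$ consists of $a_0,\dots,a_M$ and their $\la z\ra$-translates, and $z\cdot a_0=a_M$.
\end{lemma}

\begin{proof}
Let $0\le i\le M$. By Lemma~\ref{lem:degree} we have $z<a_i$, $\xi'<\xi$ and $\eta'>\eta$. So a line between $z$ and $a_i$ would be between $y$ and $a_i$. Hence $z\lessdot a_i$. These neighbors are consecutive, because no line separates $a_i$ from $a_{i+1}$.
\end{proof}

We can twist along all the $a_i$ at once. For $n\in\Z^M$, extended periodically, define $g_i\in\Gamma$ by $g_0=1$ and $g_i=g_{i-1}a_i^{n_i}$, and put
\[
y(n)=g_My,\qquad a_i(n)=g_i\cdot a_i=g_{i-1}\cdot a_i .
\]
Then $y(n)\cdot a_i(n)=a_{i+M}(n)$. Call $n$ \emph{admissible} if $(a_i(n))_{i\in\Z}$ is the chain of $y(n)$. Let $\e_1,\dots,\e_M$ be the standard basis of $\Z^M$.

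\begin{lemma}\label{lem:admissible}
Let $n$ be admissible, $1\le i\le M$ and $k\geq1$.
\begin{enumerate}
\item $y(n\pm k\e_i)=a_i(n)^{\pm k}y(n)$, and $n+k\e_i$ is admissible.
\item $n-k\e_i$ is admissible if and only if $y(n-k\e_i)\lessdot a_i(n)$.
\item Distinct admissible vectors give distinct elements $y(n)$, and at most $M$ of them give the same conjugacy class.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula in (1) is immediate, and $a_l(n\pm k\e_i)=a_l(n)$ for $i-M\le l\le i$. So (1) and (2) follow from Lemma~\ref{lem:chain}. For (3), note that $a_0(n)=a_0$ and $a_1(n)=a_1$ for all $n$. An element conjugating $y(n)$ to $y(n')$ takes chain to chain. If it fixes $a_0$, then it fixes $a_1$ and is trivial. The two chains then coincide, which gives $n_1=n_1'$, $n_2=n_2'$, and so on. Hence $n$ is determined by the conjugacy class of the pair $(y(n),a_0)$.
\end{proof}

\subsection{The leading part of the bracket}

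Keep in \eqref{eq:bracket} only the neighbors, and define a linear map $T$ by
\[
T|y|=\sum_{y\lessdot a}|a^ry|-\sum_{b\lessdot y}|b^ry| ,
\]
with $T|y|=0$ when $d(y)=0$. Let $D>0$ be the largest value of $d$ on the terms of $v$, and let $v_D$ be the part of $v$ with $d=D$. By Lemma~\ref{lem:degree} and its mirror,
\begin{equation}\label{eq:leading}
[v,\wt x]=r\,Tv_D+(\text{terms with }d<D+rL),
\end{equation}
and all terms of $Tv_D$ have $d=D+rL$.

A \emph{left reduction} of $z$ is a line $a$ with $a^{-r}z\lessdot a$, and its \emph{result} is $a^{-r}z$. A \emph{right reduction} is a line $b$ with $b\lessdot b^{-r}z$, and its result is $b^{-r}z$. For hyperbolic $y$, let $\mult(y)$ be the index of $\la y\ra$ in its centralizer in $\Gamma$, and let $f_v(y)$ be $\mult(y)$ times the coefficient of $|y|$ in $v$. Then
\begin{equation}\label{eq:adjoint}
f_{Tv}(z)=\sum_{a}f_v(a^{-r}z)-\sum_{b}f_v(b^{-r}z),
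\end{equation}
where the sums run over the $\la z\ra$-orbits of left and of right reductions of $z$. Indeed, a conjugacy class of pairs $(y,a)$ with $y\lessdot a$ and $|a^ry|=|z|$ accounts for $\mult(y)$ summands of $T|y|$, and for $\mult(z)$ orbits of left reductions of $z$. The same holds on the right.

Fix $y$ with $d(y)>0$. For a finitely supported class function $f$, define Laurent polynomials in $X_1,\dots,X_M$ by
\[
P_f=\sum_{n\text{ admissible}}f(y(n))\,X^n,\qquad \Phi_k=X_1^k+\dots+X_M^k .
\]
By Lemmas~\ref{lem:chain} and \ref{lem:admissible}, the left reductions of $y(n)$ correspond to the indices $i$ for which $n-r\e_i$ is admissible. Hence
\begin{equation}\label{eq:left}
\sum_{n\text{ admissible}}\Bigl(\sum_a f\bigl(a^{-r}y(n)\bigr)\Bigr)X^n=\Phi_rP_f .
\end{equation}

\begin{proposition}\label{prop:simple}
The Leading Intersection Theorem and the Centralizer Theorem hold when $x_0$ is simple.
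\end{proposition}

\begin{proof}
No two lines cross. So every line which crosses $y$ is a neighbor, the right neighbors are the $\bar a_i$, and $T=\frac1r[\,\cdot\,,\wt x]$. By Lemma~\ref{lem:chain} and its mirror, every $n$ is admissible, and $d(y(n))=d(y)$. Now \eqref{eq:adjoint} gives $P_{f_{Tv}}=(\Phi_r-\Phi_{-r})P_{f_v}$. If $i(x,v)>0$, take for $y$ a term of $v$ with $d(y)$ maximal. Then $P_{f_v}\neq0$. Hence $v,Tv,T^2v,\dots$ are linearly independent, and $i(x,Tv)=i(x,v)$.
\end{proof}

\section{Posts and rails}\label{sec:posts}

From now until the end of Section~\ref{sec:proof}, \emph{$x_0$ is not simple}. A \emph{corner} is a pair of lines $(b,a)$ with $b\lessdot a$. Let $m\geq1$ be the number of $\la b\ra$-orbits of left neighbors of a line $b$. By the half-turn, $m$ is the same for all lines. There are $2m$ orbits of corners under $\Gamma$, so a line $a$ also has $m$ orbits of right neighbors. These are pairwise disjoint. They are thus ordered from below to above, and $a$ shifts them by $m$ places.

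\begin{lemma}\label{lem:span}
If $a$ and $a'$ are disjoint lines, the coordinates at $a$ of the two endpoints of $a'$ differ by less than $1$.
\end{lemma}

\begin{proof}
Let $N$ be the common perpendicular of $a$ and $a'$, and let $R$ be the reflection which exchanges them. Let $N'$ be one of the two perpendiculars to $a$ at half a period from $N$. Write $\rho$ and $\rho'$ for the reflections in $N$ and $N'$. Then $\rho'\rho=a^{\pm1}$ and $R\rho'\rho R=(a')^{\pm1}$. Since $R$ commutes with $\rho$, it follows that $(\rho'R)^2$ is a non-trivial element of $\Gamma$. It is not elliptic, so $N'$ does not meet the geodesic fixed by $R$. That geodesic separates $a$ from $a'$ and shares no endpoint with $a'$. Hence $a'$, with its endpoints, lies strictly between the two choices of $N'$.
\end{proof}

A \emph{bridge} of a link $(a,a')$ is a common right neighbor of $a$ and $a'$. By Lemma~\ref{lem:span}, a link has at most $m$ bridges. If it has $m$, they are consecutive right neighbors of $a$, and of $a'$. Likewise, two disjoint lines have at most $m$ common left neighbors. If $b$ is a bridge of $(a,a')$, then $a'$ is the left neighbor of $b$ which follows $a$, because no line separates $a$ from $a'$.

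If $(b,a)$ is a corner and $b<y<a$, we call $a$ a \emph{post} of $y$ and $b$ a \emph{rail} of $y$, and we say that they are \emph{attached}. Posts are left neighbors of $y$, rails are right neighbors, and the mirror exchanges them. A power of a line has no posts. If $a$ is a left neighbor of $y$, then each right neighbor of $a$ is a rail of $y$, or is above $y$, or is below $y$, or is the axis of $y$. Put
\[
\nu(y)=\text{the number of $\la y\ra$-orbits of posts of }y .
\]

\begin{lemma}\label{lem:grid}
Let $(a_i)$ be the chain of $y$, and let $i<j$.
\begin{enumerate}
\item If a line $b\lessdot a_i$ is above $y$ and crosses $a_j$, then $b\lessdot a_j$.
\item If lines $b\lessdot a_i$ and $b'\lessdot a_j$ both cross $a_i$ and $a_j$, and $b$ is above $b'$, then $b'\lessdot a_i$ and $b\lessdot a_j$.
\item The posts attached to a given rail form a finite interval of the chain.
\end{enumerate}
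\end{lemma}

\begin{proof}
Let $y$ run from $\xi$ to $\eta$.

(1) A line $e$ between $b$ and $a_j$ has $t(e)>t(b)>\eta$. Since $y\lessdot a_j$, it has $\xi<s(e)<s(b)$. So $e$ crosses $a_i$ and is between $b$ and $a_i$, a contradiction.

(2) Suppose that a line $e$ is between $b'$ and $a_i$. If $t(e)>t(b)$, it is between $b$ and $a_i$. Otherwise $t(b')<t(e)\le t(b)$, so it crosses $a_j$ and is between $b'$ and $a_j$. Both cases are impossible, so $b'\lessdot a_i$. The half-turn gives $b\lessdot a_j$.

(3) A rail is not asymptotic to $y$, so it crosses only finitely many lines of the chain. Let the rail $b$ be attached to $a_i$ and $a_j$, and suppose that a line $e$ is between $b$ and $a_l$, where $i<l<j$. If $s(e)\geq\xi$, then $e$ is between $b$ and $a_i$. If $t(e)\leq\eta$, it is between $b$ and $a_j$. Otherwise it is between $y$ and $a_l$. All three cases are impossible.
\end{proof}

Call $y$ \emph{connected} if it is a power of a line, or if $d(y)>0$ and every link of its chain has a bridge which is a rail of $y$. By Lemma~\ref{lem:grid}(3), the second condition says that the graph formed by the posts, the rails and their attachments is non-empty and connected. So the notion is invariant under the mirror.

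\begin{lemma}\label{lem:twist}
Let $(a_i)$ be the chain of $y$, and let $z=a_M^ky$ with $k\geq1$.
\begin{enumerate}
\item Let $0\le i\le M$. Every rail of $y$ attached to $a_i$ is a rail of $z$. Any other rail of $z$ attached to $a_i$ is above $y$ and crosses $a_M$, or is below $y$ and crosses $a_0$, or is the axis of $y$.
\item At least $km$ rails of $z$ are attached to $a_M$, and at least $km+1$ if $y$ is connected.
\item The number of $\la z\ra$-orbits of rails of $z$ exceeds the number of $\la y\ra$-orbits of rails of $y$ by at least $km$.
\item If $y$ is connected, so is $z$.
\item Suppose that $a_M$ is a post of $y$. Then $y$ and $z$ have the same posts among $a_1,\dots,a_M$, and if $z$ is connected, so is $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:degree}, and coordinates at $a_M$.

(1) The first claim follows from $\xi'<\xi$ and $\eta'>\eta$. A rail of $z$ above $y$ ends between $\eta$ and $\eta'$, hence in the front arc of $a_M$. A rail of $z$ below $y$ starts between $\xi'$ and $\xi$, hence in the back arc of $a_0$.

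(2) There are $km$ right neighbors of $a_M$ with $\eta\le t<\eta+k$. They have $s\geq\xi$ because $y\lessdot a_M$, so they are rails of $z$. If $y$ is connected, then $a_M$ has a right neighbor $b$ which is a rail of $y$ or the axis of $y$. In that case all the right neighbors from $b$ to $a_M^k\cdot b$ are rails of $z$.

(3) Represent each orbit of rails of $y$ by the rail whose first post is one of $a_1,\dots,a_M$. By (1) and Lemma~\ref{lem:grid}(3), these representatives are rails of $z$ with the same first posts. So they lie in distinct $\la z\ra$-orbits. Consider the arc of $\partial\H$ which runs from $\xi'$ to $\eta'$ on the right of $z$. The representatives end on this arc before $\eta$.

The $km$ rails found in (2) end in $[\eta,\eta+k)=[\eta,z\eta)$, a fundamental domain for $\la z\ra$ on this arc. So they also lie in distinct orbits. None of them is a translate $z^j\cdot b$ of a representative $b$: for $j\le0$ this translate ends before $\eta$, and for $j>0$ its first post comes after $a_M$.

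(4) This follows from (1). If $y$ is a power of a line, that line is a rail of $z$ attached to $a_0,\dots,a_M$.

(5) Let $b$ be a rail of $z$, attached to $a_i$ with $0\le i\le M$, which is not a rail of $y$. Suppose that $b$ is above $y$, and let $b'$ be a rail of $y$ attached to $a_M$. By (1) and Lemma~\ref{lem:grid}(1), $b\lessdot a_M$. So $b'$ is below $b$, and $\xi<s(b')<s(b)$. Hence $b'$ crosses $a_i$, and by Lemma~\ref{lem:grid} it is attached to all of $a_i,\dots,a_M$. If $b$ is below $y$, the half-turn gives a rail of $y$ attached to all of $a_0,\dots,a_i$. Together with (1), this proves both claims.
\end{proof}

We record what this lemma and its mirror say about reductions.

\begin{corollary}\label{cor:reductions}
A left reduction of $z$ is a post with at least $rm$ rails attached, and a right reduction is a rail with at least $rm$ posts attached. If the result is connected, then $rm$ can be replaced by $rm+1$, and $z$ is connected. The result $y$ of a right reduction satisfies $\nu(y)\leq\nu(z)-rm$. \qed
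\end{corollary}

\section{Two configurations which do not occur}\label{sec:forbidden}

In this section we use the fact that all the lines are lifts of a single curve.

\begin{lemma}\label{lem:m}
There is a corner $(b,a)$ with $a$ conjugate to $\bar b$. Moreover $m\geq2$.
\end{lemma}

\begin{proof}
Take crossing lines $b<e$, so that $e<\bar b$. Inserting lines as long as possible gives a finite sequence $b\lessdot\dots\lessdot e\lessdot\dots\lessdot\bar b$. Since $b$ and $\bar b$ are not conjugate, two consecutive members are not conjugate. They form the required corner, which we rename $(b,a)$.

Suppose that $m=1$. As $a<\bar b$, there is a left neighbor $c$ of $a$ which equals $\bar b$ or is between $a$ and $\bar b$. Then $(\bar a,\bar c)$ is a corner and $\bar a$ is conjugate to $b$. Since $m=1$, some $\gamma\in\Gamma$ satisfies $\gamma\cdot b=\bar a$ and $\gamma\cdot a=\bar c$. Then $\gamma^2\cdot b=c$, so $c\neq\bar b$.

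Write $a^-$ and $a^+$ for the initial and final endpoints of $a$. The six endpoints occur in the counterclockwise order $b^+,a^+,c^+,b^-,a^-,c^-$. The element $\gamma$ maps the counterclockwise arcs
\[
[b^+,a^+],\quad[a^+,b^-],\quad[b^-,a^-],\quad[a^-,b^+]
\]
onto $[a^-,c^-]$, $[c^-,a^+]$, $[a^+,c^+]$ and $[c^+,a^-]$ respectively. Each arc meets its image at most in an endpoint, and these endpoints are not fixed. So $\gamma$ has no fixed point on $\partial\H$. It is therefore elliptic, a contradiction.
\end{proof}

We need two classical facts about a free group. A non-trivial commutator is not a proper power (Sch\"utzenberger \cite{Sch}). If $u^iv^j=w^k$ with $i,j,k\geq2$, then $u$ and $v$ commute (Lyndon and Sch\"utzenberger \cite{LS}). Both apply in every subgroup of $\Gamma$ generated by three elements. Indeed, such a subgroup is the fundamental group of an oriented hyperbolic surface which is not closed, so it is free.

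\begin{lemma}\label{lem:stairs}
If $m=2$, no link has two bridges. If $m\geq3$, there are no links $(a,a')$, $(a',a'')$ and consecutive right neighbors $b_0,\dots,b_m$ of $a'$, numbered upward, such that $b_1,\dots,b_m$ are bridges of $(a,a')$ and $b_0,\dots,b_{m-1}$ are bridges of $(a',a'')$.
\end{lemma}

\begin{proof}
Suppose the contrary. In both cases $b_1,\dots,b_m$ denote the bridges of $(a,a')$, numbered upward, and $b_0=(a')^{-1}\cdot b_m$.

First, $a'$ is conjugate to $a$. Otherwise $g\cdot a=\bar a'$ for some $g\in\Gamma$. After multiplying $g$ by a power of $a'$, we have $g\cdot b_1=\bar b_j$ with $1\le j\le m$. The left neighbor of $b_1$ after $a$ is $a'$, and the left neighbor of $\bar b_j$ after $\bar a'$ is $\bar a$. So $g\cdot a'=\bar a$. Then $g^2$ fixes $a$ and $a'$, so $g$ has order two, which is impossible.

Choose $h\in\Gamma$ with $h\cdot a=a'$ and $h\cdot b_m\in\{b_0,\dots,b_{m-1}\}$. We claim that
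\begin{equation}\label{eq:h}
h\cdot b_j=b_{j-1}\qquad(1\le j\le m).
\end{equation}
If $m\geq3$, the left neighbor of $h\cdot b_m$ after $a'$ is $a''$, so $h\cdot a'=a''$. Thus $h$ maps the bridges of the first link to those of the second, in order, which is \eqref{eq:h}. If $m=2$ and $h\cdot b_2=b_0$, then $a'h$ fixes $b_2$ and takes its left neighbor $a$ to the next one, $a'$. This would mean $m=1$. So $h\cdot b_2=b_1$, and \eqref{eq:h} holds again.

For a corner, let $\sigma$ be the operation which replaces the second line by the next left neighbor of the first. It commutes with $\Gamma$, and $\sigma^m(b,a)=b\cdot(b,a)$. By \eqref{eq:h},
\[
h\cdot(b_j,a)=\sigma(b_{j-1},a)\quad(j\geq2),\qquad h\cdot(b_1,a)=(a')^{-1}\cdot\sigma(b_m,a).
\]
Hence $h^m\cdot(b_m,a)=(a')^{-1}b_m\cdot(b_m,a)$. Since $\Gamma$ acts freely on corners, $h^m=(a')^{-1}b_m$.

Write $u=(a')^{-1}$ and $b_m=\gamma u^{\mp1}\gamma^{-1}$. As $b_m$ crosses $a'$, the elements $u$ and $\gamma$ do not commute. In the free group $\la u,\gamma,h\ra$ we obtain
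\[
h^m=u\gamma u^{-1}\gamma^{-1}\qquad\text{or}\qquad h^m=(u\gamma)^2(\gamma^{-1})^2 .
\]
Since $m\geq2$, each equation contradicts one of the two facts recalled above.
\end{proof}

\section{Proofs of the Leading Intersection Theorem and the Centralizer Theorem}\label{sec:proof}

Let $w\neq0$ be an element of $\K\pi$ whose terms all have the same value $d=D>0$, and suppose that $Tw=0$. Put $f=f_w$. By \eqref{eq:adjoint}, for every hyperbolic $z$,
\begin{equation}\label{eq:E}
\sum_{\text{left reductions }a}f(a^{-r}z)=\sum_{\text{right reductions }b}f(b^{-r}z),
\end{equation}
where the reductions are counted modulo $\la z\ra$. Our goal is the following statement.

\begin{proposition}\label{prop:main}
Under these assumptions, $f(x)=f(\bar x)\neq0$.
\end{proposition}

\subsection{The support contains a power of a line}

\begin{lemma}\label{lem:noposts}
If $f(y)\neq0$ and $y$ has no posts, then $y$ is a power of a line.
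\end{lemma}

\begin{proof}
Suppose that $d(y)>0$, that $y$ has no posts, and that $y$ is not a power of a line. We find a left twist $z=a_j^ry$ whose only reduction, modulo $\la z\ra$, is $a_j$. Then \eqref{eq:E} gives $f(y)=0$.

\emph{Step 1: bridges.} Every right neighbor of $a_l$ is above or below $y$. Number them upward by integers, called \emph{heights}, so that those above $y$ have heights $1,2,\dots$. Let link $l$ be $(a_l,a_{l+1})$, and suppose that it has $\lambda_l$ bridges above $y$ and $\mu_l$ bridges below $y$. Then $\lambda_l+\mu_l\le m$.

A right neighbor of $a_l$ or of $a_{l+1}$ which is above $y$ and below a bridge crosses both lines. By Lemma~\ref{lem:grid}(1) and (2), it is itself a bridge. The half-turn gives the same statement below $y$. So the bridges of link $l$ have the same heights at both ends, and these heights are $1-\mu_l,\dots,\lambda_l$.

If all $\lambda_l$ were positive, one line of height $1$ would cross all the $a_l$, and would be the axis of $y$. So some $\lambda_l$ vanishes, and likewise some $\mu_l$. Choose $p\le q$ with $\lambda_{p-1}=\mu_q=0$ and $q-p$ minimal. Then
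\[
1\le\lambda_l,\ \mu_l\le m-1\qquad(p\le l<q).
\]
By periodicity, $q-p<M$. The lines of heights $0$ and $1$ at $a_p$ are disjoint and have $a_p,\dots,a_q$ as common left neighbors. Hence $q-p+1\le m$.

\emph{Step 2: left reductions.} Let $p\le j\le q$ and $z=a_j^ry$. The chain of $z$ contains $a_{j-M},\dots,a_j$, and we continue this numbering. Let $b$ be a rail of $z$ attached to $a_i$, where $j-M<i<j$. By Lemma~\ref{lem:twist}(1), Lemma~\ref{lem:grid}(1) and the half-turn, one of the following holds.
\begin{enumerate}
\item[(a)] $b$ is above $y$ and is a bridge of links $i,\dots,j-1$. Then $i\geq p$.
\item[(b)] $b$ is below $y$ and is a bridge of links $j-M,\dots,i-1$. Then $i\le q-M$.
\end{enumerate}
Since $q-M<p$, only one case can occur for a given $i$. The number of rails attached to $a_i$ is at most $\lambda_i$ in case (a) and at most $\mu_{i-1}$ in case (b), so it is less than $m$. By Corollary~\ref{cor:reductions}, $a_j$ is the only left reduction of $z$ modulo $\la z\ra$.

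\emph{Step 3: right reductions.} By Step 2, the posts of $z$ have indices in the interval $[p,q]$ modulo $M$. No rail of $z$ is attached to both $a_{p-1}$ and $a_p$. Indeed, if $a_{p-1}$ is a post, then $p-1=q-M$, and link $p-1$ has no bridges at all. So each rail of $z$ has at most $q-p+1\le m$ posts. By Corollary~\ref{cor:reductions}, $z$ has no right reduction unless $r=1$, $q-p+1=m$, and some rail of $z$ is attached to all the posts with indices $p,\dots,q$.

Suppose that this happens for every $j\in[p,q]$. If $m=2$, then link $p$ has two bridges, contrary to Lemma~\ref{lem:stairs}. Let $m\geq3$ and $p<j<q$. The rail $b$ in question is attached to $a_{j-1}$, $a_j$ and $a_j\cdot a_{j+1}$. By (a), its height at $a_j$ is at most $\lambda_{j-1}$. The line $a_j^{-1}\cdot b$ is a rail of $a_j^{-1}za_j=a_{j+M}y$ attached to $a_{j+1}$. By (b), applied with $j+M$ in place of $j$, its height at $a_j$ is at least $1-\mu_j$. These two heights differ by $m$. Therefore
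\[
\lambda_{j-1}\ \geq\ m+1-\mu_j\ \geq\ \lambda_j+1\qquad(p<j<q).
\]
As $\lambda_p\le m-1$ and $\lambda_{q-1}\geq1$, all these inequalities are equalities. Thus the bridges of link $p$ have heights $0,\dots,m-1$, and those of link $p+1$ have heights $-1,\dots,m-2$. This contradicts Lemma~\ref{lem:stairs}. So some $j$ gives a twist without right reductions.
\end{proof}

\begin{lemma}\label{lem:support}
Every $y$ with $f(y)\neq0$ is connected, and one such $y$ is a power of a line.
\end{lemma}

\begin{proof}
Let $Y$ be the set of elements in the support of $f$ which are not connected. If there are none, let $Y$ be the whole support. Choose $y\in Y$ with $\nu(y)$ minimal. If $\nu(y)=0$, then $y$ is a power of a line by Lemma~\ref{lem:noposts}. It is then connected, and both claims follow.

Suppose instead that $y$ has a post $a_i$. Consider the admissible $n$ such that $y(n)\in Y$ and the posts of $y(n)$ have the same indices as those of $y$. There are finitely many, and we choose one with $n_i$ maximal. Put $z=y(n+r\e_i)$. By Lemma~\ref{lem:twist}(5), the posts of $z$ again have the same indices, and $z$ is not connected if $y(n)$ is not. By Corollary~\ref{cor:reductions}, any result of a reduction of $z$ which lies in the support of $f$ therefore lies in $Y$.

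The results of right reductions have smaller $\nu$, so they contribute nothing to \eqref{eq:E}. The result of a left reduction is $y(n+r\e_i-r\e_j)$ for some $j$. By Lemma~\ref{lem:twist}(1), the indices of its posts are among those of $z$. If it lies in $Y$, they are the same indices, because $\nu(y)$ is minimal. Then $j=i$, because $n_i$ is maximal. So \eqref{eq:E} reads $f(y(n))=0$, a contradiction.
\end{proof}

By Lemma~\ref{lem:support}, $k=D/L$ is a positive integer, and $f(a^k)\neq0$ for some line $a$. We shall prove that $k=r$. Since $m\geq2$, there are two cases: $rm\geq3$, and $r=1$, $m=2$.

\subsection{Proof of Proposition~\ref{prop:main} when $rm\geq3$}

By Lemma~\ref{lem:m} and the half-turn, there is a corner $(b,a)$ with $f(a^k)\neq0$ and $b$ conjugate to $\bar a$. We apply the constructions of Section~\ref{sec:chains} to $y=b^r$. Its chain $(a_i)$ consists of the left neighbors of $b$, and $M=rm$. Put $c_i=f(a_i^k)$, so that some $c_i$ is non-zero. Let
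\[
Q=\sum X^n,
\]
where the sum runs over the admissible $n$ for which $y(n)$ is the $r$-th power of a line. This sum is finite by Lemma~\ref{lem:admissible}(3), and its constant term is $1$.

\emph{Step 1: we have}
\begin{equation}\label{eq:poly}
\Phi_r\,P_f=\bigl(c_1X_1^k+\dots+c_MX_M^k\bigr)\,Q .
\end{equation}
Let $z=y(n)$ with $n$ admissible. Then $\nu(z)\le rm$, so by Corollary~\ref{cor:reductions} the result of a right reduction of $z$ has no posts. By Lemma~\ref{lem:noposts}, it contributes to \eqref{eq:E} only if it is the $k$-th power of a line. Thus the right side of \eqref{eq:E} is the sum of $f(\alpha^k)$ over the $\la z\ra$-orbits of corners $(\beta,\alpha)$ with $z=\beta^r\alpha^k$.

Putting $\beta'=\alpha^{-k}\cdot\beta$, these correspond to the corners $(\beta',\alpha)$ with $z=\alpha^k(\beta')^r$. By Lemmas~\ref{lem:chain} and \ref{lem:admissible}, the orbits of the latter correspond to the indices $i$ for which $X^{n-k\e_i}$ occurs in $Q$, with $\alpha=a_i(n)$. Since $a_i(n)$ is conjugate to $a_i$, equations \eqref{eq:E} and \eqref{eq:left} give \eqref{eq:poly}.

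\emph{Step 2: $\Phi_r$ does not divide $Q$.} Suppose that $X^n$ occurs in $Q$, with $y(n)=\beta^r$. Then $g_{i-1}^{-1}\cdot\beta$ is a right neighbor of $a_i$ which crosses $a_{i-1}$, and its translate $g_i^{-1}\cdot\beta$ by $a_i^{-n_i}$ crosses $a_{i+1}$. Let $(s,t)$ be the coordinates of $g_{i-1}^{-1}\cdot\beta$ at $a_i$, and define $(s',t')$ likewise for another monomial $X^{n'}$ of $Q$. By Lemma~\ref{lem:span},
\[
|s-s'|<1\qquad\text{and}\qquad|(t-n_i)-(t'-n_i')|<1 .
\]
The right neighbors of $a_i$ are disjoint and are permuted by $a_i$, so the first inequality implies $|t-t'|<1$. Hence $|n_i-n_i'|\le1$. That is, the exponents of each variable in $Q$ differ by at most $1$.

If $\Phi_r$ divides $Q$, it follows that $r=1$ and $Q=\Phi_1X^n$ for some $n$. Then the elements $\beta_j=y(n+\e_j)$, for $1\le j\le m$, are distinct lines. All of them are bridges of the link $(a_0,a_1)$. The lines $a_1^{-1}\cdot\beta_1,\beta_2,\dots,\beta_m$ are bridges of the link $(a_1,\,a_1^{n_1}\cdot a_2)$. Each of these two families consists of $m$ consecutive right neighbors of $a_1$, so $\beta_1$ is the highest member of the first. This is the configuration excluded by Lemma~\ref{lem:stairs}.

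\emph{Step 3: conclusion.} We may assume that $\K$ is algebraically closed. Since $M\geq3$, the polynomial $\Phi_r$ defines a smooth projective hypersurface of positive dimension, and so it is irreducible. By Steps 1 and 2, it divides $\sum c_iX_i^k$. Comparing gradients shows that, at each zero of $\Phi_r$ with non-zero coordinates, $c_iX_i^{k-r}$ is independent of $i$. So no $c_i$ vanishes. The ratio $X_1/X_2$ takes infinitely many values at such zeros, because $M\geq3$. Hence $k=r$, and all the $c_i$ are equal to $c=f(a^r)\neq0$.

Now \eqref{eq:poly} gives $P_f=cQ$, and its constant term gives $f(b^r)=c$. The classes of $a^r$ and $b^r$ are $x$ and $\bar x$, in some order. \qed

\subsection{Proof of Proposition~\ref{prop:main} when $r=1$ and $m=2$}

By Lemma~\ref{lem:stairs}, each link has at most one bridge. Let $y$ be a power of a line $b$, with chain $(a_l)$, so that $a_{l+2}=b\cdot a_l$. Let $z=y(n)$, where $n\neq0$ has non-negative entries. Then $z$ is connected, and the bridge of its $l$-th link is the rail $g_l\cdot b$. Links $l-1$ and $l$ have the same bridge exactly when $n_l=0$.

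If $n_l=0$, no other rail is attached to $a_l(n)$. Indeed, a rail below the bridge would cross $a_{l-1}(n)$, a rail above it would cross $a_{l+1}(n)$, and by Lemma~\ref{lem:grid}(2) either would be a second bridge.

By Lemma~\ref{lem:support} and Corollary~\ref{cor:reductions}, a reduction contributes to \eqref{eq:E} only if it has at least three attachments. So the left side of \eqref{eq:E} is the sum of $f(y(n-\e_l))$ over the $l$ with $n_l>0$. On the right side, only the rails $g_l\cdot b$ with $n_l=0$ can contribute.

First take $y=b^j$ and $z=a^ib^j$, where $a=a_{2j}$ and $i,j\geq1$. The only candidate on the right is $b$. It is a reduction, because $b\lessdot a^ib^{j-1}$ and $b^{-1}z=b^{-1}(a^ib^{j-1})b$. So $f(a^{i-1}b^j)=f(a^ib^{j-1})$. Any left neighbor of $b$ can be numbered $a_{2j}$. Using the corner of Lemma~\ref{lem:m}, we conclude that there is a constant $c\neq0$ such that
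\begin{equation}\label{eq:const}
f(a^ib^j)=c\qquad\text{for every corner $(b,a)$ and all $i,j\geq0$ with }i+j=k .
\end{equation}

It remains to show that $k=1$. Suppose that $k\geq2$. For $i,j\geq0$, take $y=b^{j+1}$ and put
\[
z_{i,j}=y(i\e_1+\e_{2j+2})=a_1^ib^ja_2b .
\]
Let $i\geq1$ and $i+j=k-1$. The left side of \eqref{eq:E} at $z_{i,j}$ is $f(z_{i-1,j})+f(a_1^ib^{j+1})$. If $j=0$, there is no candidate on the right. If $j\geq1$, the only candidate is $a_1^i\cdot b$. It is a rail of $z_{i,j-1}$, so it is a reduction, with result $z_{i,j-1}$. By \eqref{eq:const},
\[
f(z_{i-1,j})+c=
\begin{cases}
f(z_{i,j-1})&\text{if }j\geq1,\\
0&\text{if }j=0 .
\end{cases}
\]
Also $f(z_{0,k-2})=f(a_2b^{k-1})=c$. Adding the $k-1$ equations gives $kc=0$, which is impossible in characteristic zero. So $k=1$, and \eqref{eq:const} gives $f(x)=f(\bar x)=c$. \qed

\subsection{Proof of the Leading Intersection Theorem}

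By Proposition~\ref{prop:simple}, we may assume that $x_0$ is not simple. Let $D=i(x,v)/r$. Since $x$ is not a term of $v_D$, Proposition~\ref{prop:main} shows that $Tv_D\neq0$. By \eqref{eq:leading}, $[\wt x,v]\neq0$ and
\[
i(x,[\wt x,v])=r(D+rL)=i(x,v)+i(x,x). \qed
\]

\subsection{Proof of the Centralizer Theorem}

Clearly $\wt x$ commutes with itself and with the curves disjoint from $x$. Suppose that $v$ is not a combination of these. Subtract a multiple of $\wt x$ so that $x$ is not a term of $v$. Then $i(x,v)>0$, and so $[\wt x,v]\neq0$.

The last assertion was proved in Proposition~\ref{prop:simple} for simple $x_0$. Otherwise $i(x,[\wt x,v])>i(x,x)>0$, so subtracting a multiple of $\wt x$ from $[\wt x,v]$ does not change its intersection number with $x$. By induction, the $j$-th iterated bracket has intersection number $i(x,v)+j\,i(x,x)$ with $x$. These brackets are therefore linearly independent. \qed

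\section{The universal enveloping algebra and the symmetric algebra}\label{sec:uea}

We prove the Poisson Centralizer Theorem. Let $\delta$ be the bracket with $\wt x$, and let $Z$ be its kernel in $\g$. By the Centralizer Theorem, every finite-dimensional $\delta$-invariant subspace of $\g$ lies in $Z$.

Let $\omega\in\g^{\otimes j}$ be an eigenvector of the derivation induced by $\delta$. Contract $\omega$ with linear forms in all the factors but one. The vectors so obtained span a finite-dimensional subspace of $\g$, and the Leibniz rule shows that it is $\delta$-invariant. It therefore lies in $Z$. As this holds for each factor, $\omega\in Z^{\otimes j}$.

In characteristic zero, $\s^j(\g)$ is identified with the symmetric tensors. Hence every eigenvector of $\delta$ in $\s(\g)$ lies in $\s(Z)$, and the kernel of $\delta$ in $\s(\g)$ is exactly $\s(Z)$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization is an isomorphism of $\g$-modules $\s(\g)\to\U(\g)$, and it carries $\s(Z)$ onto $\U(Z)$. So the kernel in $\U(\g)$ is $\U(Z)$.

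Finally, suppose that $\delta(F/G)=0$, where $F,G\in\s(\g)$ are non-zero and coprime. From $G\,\delta F=F\,\delta G$ we see that $F$ divides $\delta F$ and $G$ divides $\delta G$. Since $\delta$ does not raise degrees, $F$ and $G$ are eigenvectors. So both lie in $\s(Z)$. \qed

\section{Centralizers of linear combinations}\label{sec:examples}

\begin{corollary}\label{cor:dominant}
Let $u=\wt x+w$, where $w\in\K\pi$ and $i(x,w)<i(x,x)$. Every element which commutes with $u$ is a combination of $u$ and of curves disjoint from $x$. If $x$ fills $\Sigma$, the centralizer of $u$ is $\K u$ plus the center.
\end{corollary}

\begin{proof}
Let $[u,v]=0$. Since $x$ is not a term of $w$, we may subtract a multiple of $u$ so that $x$ is not a term of $v$. Each term of $[w,v]$ is a loop product of a term of $w$ and a term of $v$. Hence
\[
i(x,[w,v])\le i(x,w)+i(x,v)<i(x,x)+i(x,v).
\]
If $i(x,v)>0$, this contradicts the Leading Intersection Theorem, because $[\wt x,v]=-[w,v]$.
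\end{proof}

Some hypothesis on $u$ is needed. The computation in the next example is a variant of the Lax equation found by Wolf and Efimovskaya \cite{WE} for Kontsevich's non-commutative system.

\begin{ex}\label{ex:two}
Let $\alpha$ and $\beta$ be simple curves which cross once, based at their crossing point. They generate a free subgroup of $\Gamma$. With suitable directions, the bracket of $\wt\alpha+\wt\beta$ with a cyclic word in $\alpha$ and $\beta$ is induced by the derivation of the group algebra given by
\[
\partial\alpha=-\alpha(\beta-\beta^{-1}),\qquad \partial\beta=\beta(\alpha-\alpha^{-1}).
\]
Put $H=\alpha+\alpha^{-1}+\beta+\beta^{-1}$ and $A=\beta+\alpha^{-1}$. Then
\[
\partial H=\beta\alpha-\alpha\beta+\alpha^{-1}\beta^{-1}-\beta^{-1}\alpha^{-1}=AH-HA .
\]
So $\partial(H^j)=AH^j-H^jA$, whose image in $\K\pi$ is zero. Thus all the elements $|H^j|$ belong to the TWG Lie algebra and commute with $\wt\alpha+\wt\beta$. Since $i(\beta,|H^j|)=j$, they are linearly independent modulo the curves disjoint from $\alpha$ and $\beta$.

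In this example each lift of $\alpha$ or $\beta$ has just one orbit of left neighbors. This is the configuration $m=1$, which Lemma~\ref{lem:m} excludes for a single curve.
\end{ex}

\end{document}
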